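# Sharp kernel regularity for nonlocal equations with local Neumann boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a symmetric stable operator of order $2s$ with kernel $K$. Ros-Oton and Weidner proved that solutions of the local Neumann problem for $L$ in a $C^{\kappa+1}$ domain satisfy $v/d^{s-1}\in C^\kappa$, provided $K\in C^{2\kappa+3}(\mathbb S^{n-1})$ and $\kappa-s\notin\mathbb N$. We prove this for every non-integer $\kappa>1$, and for all oblique and Robin conditions, assuming only $K\in C^{2\kappa-2s-1}(\mathbb S^{n-1})$. A counterexample shows that the exponent $2\kappa-2s-1$ cannot be lowered.

## 1. Introduction

Let $n\ge2$, $s\in(0,1)$ and
$$Lv(x)=\mathrm{p.v.}\int_{\mathbb R^n}\big(v(x)-v(x+h)\big)K(h)\,dh,$$
where
$$K\text{ is even and homogeneous of degree }-n-2s,\qquad \Lambda^{-1}\le K\le\Lambda\ \text{ on }\mathbb S^{n-1}.\tag{1.1}$$
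For an integer $j\ge1$, the symbol $C^j$ in a Hölder scale means $C^{j-1,1}$. For $\alpha\le0$, $C^\alpha$ means $L^\infty$.

Fix $\kappa=k+\gamma$ with an integer $k\ge1$ and $\gamma\in(0,1)$. Let $d\in C^{\kappa+1}(\overline{B_2})$ satisfy $\nabla d\neq0$ on $\{d=0\}$. An example is a regularized signed distance to a $C^{k+1,\gamma}$ boundary. Put $\Omega=B_2\cap\{d>0\}$ and $\Gamma=B_2\cap\{d=0\}$, and let $\nu$ be the inner normal. We study
$$Lv=f\ \text{ in }\Omega,\qquad v=0\ \text{ in }B_2\setminus\Omega,\qquad \ell\cdot\nabla u+\ell_0u=g\ \text{ on }\Gamma,\qquad u:=v/d^{s-1}.\tag{1.2}$$
The Neumann problem is the case $\ell=\nu$, $\ell_0=0$.

A *solution* is a function $v$ with $\|v\|_{L^1_{2s}}=\int|v|(1+|x|)^{-n-2s}<\infty$ such that $u$ is bounded and continuous in $\Omega$. The function $f$ is continuous in $\Omega$, and the equation holds in the viscosity sense or, equivalently, in distributions [FR, §3.4]. The boundary condition holds in the viscosity sense for the semicontinuous envelopes $u^*,u_*$. That is, if $\phi$ is twice continuously differentiable and $u^*-\phi$ has a local maximum in $\overline\Omega$ at $x\in\Gamma$, then $\ell\cdot\nabla\phi+\ell_0u^*\ge g$ at $x$. The reverse inequality holds for $u_*$ at minima. For $u\in C(\overline\Omega)$ this is the definition in [RW].

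### Known results

Grubb [G] developed the theory for smooth kernels and domains by pseudodifferential methods. In finite smoothness, the best result I know is [RW, Theorem 1.2]. It gives $u\in C^\kappa$ for the Neumann problem under the following assumptions:

* $K\in C^{2\kappa+3}(\mathbb S^{n-1})$ and $\gamma\ne s$;
* $u\in C(\overline\Omega)$ and $g\in C^{\kappa-1}$;
* $f\in C^{\kappa-2s}$ if $\kappa>2s$, and $d^{s-\gamma}f\in L^\infty$ otherwise.

In a half-space, [RW] needs only $K\in C^{\kappa-2s}$. The exponent $2\kappa+3$ comes from [AR]. The later paper [BRW] proves Hölder estimates for related weighted equations with oblique conditions. Its boundary Schauder estimate keeps the kernel assumption of [AR], which it notes may be suboptimal. The results of [GR] allow very general kernels, but concern $C^s$ regularity and boundary Harnack estimates for bounded solutions.

### New results

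Put
$$\beta=2\kappa-2s-1,\qquad 
\|f\|_{\mathcal Y}=\begin{cases}\sup_\Omega d^{s-\gamma}|f|,&\kappa\le2s,\\ \sup_{0<r<1}r^{1-s}\|f\|_{C^{\kappa-2s}(\{d>r\})},&\kappa>2s.\end{cases}$$

**Theorem 1.** *Let $\kappa>1$ be any non-integer. Let $K$ satisfy (1.1) and $\|K\|_{C^\beta(\mathbb S^{n-1})}\le\Lambda$. Assume $\|\ell\|_{C^{\kappa-1}(\Gamma)},\|\ell_0\|_{C^{\kappa-1}(\Gamma)}\le\Lambda$ and $\ell\cdot\nu\ge\Lambda^{-1}$. Then every solution of (1.2) satisfies*
$$\|u\|_{C^{\kappa}(\overline\Omega\cap B_1)}\le C\big(\|u\|_{L^\infty(\Omega)}+\|v\|_{L^1_{2s}(\mathbb R^n\setminus B_2)}+\|f\|_{\mathcal Y}+\|g\|_{C^{\kappa-1}(\Gamma)}\big),$$
*where $C$ depends only on $n,s,\kappa,\Lambda$ and $d$.*

**Theorem 2.** *Let $\kappa>1$ be a non-integer with $\beta\ge0$. Let $d$ be any smooth defining function of $\Omega=\{x_n>-|x'|^2\}$. There are a kernel $K\in C^\beta(\mathbb S^{n-1})$ satisfying (1.1), a radius $\varrho>0$, and a compactly supported $v\in L^1$ vanishing outside $\Omega$, such that $u=v/d^{s-1}\in C^\kappa(\overline\Omega\cap B_\varrho)$ and*
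$$Lv=0\ \text{ in }\Omega\cap B_\varrho,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega\cap B_\varrho,$$
*but no polynomial $Q$ satisfies $u=Q+o(|x|^\kappa)$ at $0$. In particular, $u$ is not $C^{\kappa'}$ near $0$ for any $\kappa'>\kappa$.*

These theorems improve on [RW] as follows.

1. The kernel needs $4+2s$ fewer derivatives, and this is optimal. Theorem 2, applied with a slightly smaller $\kappa$, shows that Theorem 1 fails for $K\in C^{\beta_0}$ whenever $0\le\beta_0<\beta$. In particular, for $\kappa\ge 2s$ the half-space condition $K\in C^{\kappa-2s}$ does not suffice in curved domains.
2. For $s>1/2$, bounded measurable kernels give $u\in C^{s+1/2}$, and no better in general.
3. The case $\gamma=s$, where [RW] expected the result to fail, is included.
4. Oblique and Robin conditions are allowed. The Hölder norm of $f$ may blow up at $\Gamma$, and $u$ is not assumed continuous up to $\Gamma$.

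The factor $2$ in $\beta$ is geometric. From a point at depth $r$, the lines that graze a curved boundary fill an angle $\sqrt r$. So oscillations of $K$ at angular scale $\sqrt r$ affect $u$ at spatial scale $r$.

The main new ingredients are Proposition 4 and the counterexample. The blow-up scheme follows [RS, AR, RW], and the perturbation of test functions by $d-d^{1+\delta}$ is from [RW]. The boundary Hölder estimate of [RW] requires a smoother kernel, so Sections 4 and 5 develop the compactness theory anew.

## 2. Preliminaries

Set
$$\sigma=\kappa-1-s,\qquad \tau=(\kappa-2s)_+,\qquad \varepsilon=\tfrac12\min\{s,\kappa-1\},\qquad\delta=\varepsilon/2 .$$
Then $\sigma<\tau\le\beta_+$ and $\tau+s<\kappa$. Let $\mathcal P_k$ denote the polynomials of degree at most $k$, with any norm $|\cdot|$. We write $[F]_{\alpha;E}$ for the top-order seminorm of $C^\alpha(E)$, with $[F]_{0;E}=\sup_E|F|$. Powers $t_+^b$ are zero for $t\le0$.

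Let $\mathcal D$ be the set of functions $d$ on $\mathbb R^n$ with $d(0)=0$ and $\|\nabla d-e_n\|_{C^\kappa(\mathbb R^n)}\le1/10$. Near a boundary point, any defining function becomes an element of $\mathcal D$ after a rigid motion, a dilation, multiplication by a constant, and a modification outside $B_5$. The class is invariant under recentring at boundary points and under $d\mapsto d(r\,\cdot)/r$ for $r\le1$.

From now on $d\in\mathcal D$ and $\Omega=\{d>0\}=\{x_n>\psi(x')\}$. Here $|\nabla\psi|\le1$ and $\nabla\psi$ is bounded in $C^\kappa$. We write
$$\mathcal Lw=L(d_+^{s-1}w),\qquad B(x)=B_{d(x)/4}(x),\qquad \langle F\rangle_E=\sup_{x\in\Omega\cap E}d(x)^{\tau-\sigma}[F]_{\tau;B(x)} .$$
Whenever we bound $LV$ pointwise in an open set, $V$ and $LV$ are understood to be continuous there. We use the following standard facts.

**(I)** Interior estimates [RS, Theorem 1.1, Corollary 3.5], [FR, §2.4]. If $V$ is bounded and $LV=F$ in $B_1$, then $\|V\|_{C^s(B_{1/2})}\le C(\|V\|_\infty+\|F\|_\infty)$. Since $K\in C^\tau(\mathbb S^{n-1})$, also $\|V\|_{C^\kappa(B_{1/2})}\le C(\|V\|_\infty+\|F\|_{C^\tau(B_1)})$.

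**(M)** If $V\ge0$, $V(x)=0$, and $V$ and $LV$ are continuous near $x$, then $LV(x)\le-\int V(y)K(y-x)\,dy$. This is the viscosity inequality.

**(H)** On functions of $e\cdot x$, the operator $L$ acts as a positive multiple of the one-dimensional $(-\Delta)^s$. For $t>0$ one has $(-\Delta)^st_+^s=(-\Delta)^st_+^{s-1}=0$, and $(-\Delta)^st_+^{s+\delta}=-ct^{\delta-s}$ with $c>0$ [FR].

We also need two elementary observations.

**(P)** If $LV=p+F$ in a ball $B$ with $p\in\mathcal P_k$, then $|p|\le C_B(\|V\|_{L^1}+\|F\|_{L^1(B)})$. To see this, test the equation with $\zeta p$ for a fixed cutoff $\zeta\geq 0$.

**(T)** Let $|d(x_0)|\le Cr$. Since $\int_{B_R(x_0)}d_+^{s-1}\le CR^{n+s-1}$ for $R\ge r$, and $\sigma<\tau$,
$$\int_{|y-x_0|>r}d_+^{s-1}|y-x_0|^{\kappa-n-2s-\tau}\,dy\le Cr^{\sigma-\tau}.\tag{2.1}$$
Hence, if $W\in L^1$ vanishes in $B_{2r}(x_0)$ and $|W|\le d_+^{s-1}|y-x_0|^\kappa$, then $[LW]_{\tau;B_r(x_0)}\le Cr^{\sigma-\tau}$. Also, Taylor expansion of $K$ gives
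$$|L\varphi(y)|\le C_\varphi(1+|y|)^{-n-2s-\tau}\qquad\text{if }\varphi\in C_c^\infty,\ \varphi\perp\mathcal P_k.\tag{2.2}$$

**Lemma 3.** *If $\langle F\rangle_{B_{2R}}\le1$, there is $p\in\mathcal P_k$ with $|F-p|\le CR^\sigma(d/R)^{\varepsilon-s}$ in $\Omega\cap B_R$.*

*Proof.* On each ball $B(y)$ we have $|F-p_y|\le Cd(y)^\sigma$ for some $p_y\in\mathcal P_k$. Take $p=p_{Re_n}$. Join $x$ to $x+Re_n$ and then to $Re_n$ by segments. Cover this path by a chain of overlapping balls $B(y)$, with boundedly many of each dyadic size $\varrho\in[cd(x),CR]$.

Consecutive polynomials differ by at most $C\varrho^\sigma$ on a ball of radius $c\varrho$ within distance $C\varrho$ of $x$. They therefore differ by at most $C\varrho^\sigma$ at $x$. Now sum over $\varrho$, using $\varepsilon-s<\min\{0,\sigma\}$. ∎

## 3. The key estimate

**Proposition 4.** *Let $K$ be even and homogeneous of degree $-n-2s$. Let $d\in\mathcal D$, and let $\eta$ be supported in $B_A$. Then*
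$$\langle L(d_+^{s-1}\eta)\rangle_{B_A}\le C(n,s,\kappa,A)\,\|K\|_{C^\beta(\mathbb S^{n-1})}\|\eta\|_{C^{\kappa+1}} .$$

*Proof.* Normalize both norms to $1$. Fix $x_0\in\Omega\cap B_A$ and put $r=d(x_0)$. We use the $C^{\kappa+1}$ coordinates $y=(x',t)$ with $t=x_n-\psi(x')$. On $B(x_0)$ we have $r/2\le t\le2r$.

**Step 1: reduction to a smooth amplitude.** Suppose that $W\in L^1$ satisfies
$$|W|\le Cd_+^{s-1}(r+|x-x_0|)^\kappa,\qquad \|W(x_0+r\,\cdot)\|_{C^{\kappa+1}(B_{3/4})}\le Cr^{\kappa+s-1}.\tag{3.1}$$
Then $[LW]_{\tau;B(x_0)}\le Cr^{\sigma-\tau}$. Indeed, split $W$ with a cutoff, and use $\tau+2s<\kappa+1$ for the near part and (T) for the far part. This proves the proposition when $r$ is bounded below, so assume $r$ is small.

Let $z=(x_0',0)$. In the coordinates $y$ we have $d/t=\int_0^1\partial_td(x',\xi t)\,d\xi\in C^\kappa$. Let $P$ and $P_1$ be the Taylor polynomials of degree $k$ of $d/t$ and of $\eta$ at $z$. Then $tP$ is the Taylor polynomial of degree $k+1$ of $d$. So $d/t-P=(d-tP)/t$ has rescaled $C^{\kappa+1}$ norm $O(r^\kappa)$ on $B_{3r/4}(x_0)$.

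Put $\tilde\eta=\zeta P^{s-1}P_1$, where $\zeta(y)$ is a cutoff of fixed size around $z$ on whose support $P\ge1/2$. Then $W=d_+^{s-1}\eta-t_+^{s-1}\tilde\eta$ satisfies (3.1). It remains to treat $V=t_+^{s-1}\tilde\eta(y)$, where $\tilde\eta\in C_c^\infty$ has uniformly bounded derivatives.

**Step 2: reduction to planes.** Choose a dyadic partition of unity $1=\sum_{j\ge0}\chi_j\big(2^{-j}h_n/|h'|\big)$. Here the $\chi_j$ are even, $\chi_0$ is supported in $[-2,2]$, and $\chi_j=\chi_1$ is supported in $\{1/2\le|\xi|\le2\}$ for $j\ge1$. In the $j$-th piece write $h=R(\omega,\xi)$ with $\omega=2^{-j}\theta$ and $\theta\in\mathbb S^{n-2}$. Put
$$a(\xi)=\chi_j(\xi)K(\omega,\xi),\qquad q(R,y)=\frac{\psi(x'+R\omega)-\psi(x')}{R}.$$
Uniformly in $j$ and $\theta$, we have $\|a\|_{C^\beta}+\|q\|_{C^\kappa}\le C$ and $|q|\le1$.

With $m=\xi-q$, the point $x+h$ has coordinates $(x'+R\omega,\ t+mR)$. Define
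$$G(m,R,y)=\zeta(R)\,\tilde\eta(x'+R\omega,t+mR)\,a(m+q(R,y)).$$
Here $\zeta$ is a fixed cutoff, chosen so wide that it has no effect for $x\in B(x_0)$. The function $G$ is supported in $|m|\le3$.

For $b\in s+\mathbb Z$ let $U_b=t_+^b/\Gamma(b+1)$, understood as distributions, so that $U_b'=U_{b-1}$. For an amplitude $G(m,R)$ and $t>0$ put
$$\Phi_b(R)=\int G(m,R)\,U_b(t+mR)\,dm,\qquad I_b[G](t)=\int_0^\infty\frac{\Phi_b(R)+\Phi_b(-R)-2\Phi_b(0)}{R^{1+2s}}\,dR .$$
Then
$$LV=-\tfrac12\Gamma(s)\sum_{j\ge0}2^{-j(n-1)}\int_{\mathbb S^{n-2}}I_{s-1}[G(\cdot,\cdot,y)](t)\,d\theta .$$
So it suffices to bound the full $C^\tau$ norm of $y\mapsto I_{s-1}[G(\cdot,\cdot,y)](t)$ on $\{r/2\le t\le2r\}$ by $Cr^{\sigma-\tau}$.

All amplitudes below are supported in $|m|\le4$. For $|R|\le r/16$ we then have $t+mR\asymp r$, and Taylor's formula gives
$$\Phi_b(R)=U_b(t)\!\int\! G\,dm+R\,U_{b-1}(t)\!\int\! mG\,dm+O\big(\|G\|_\infty R^2r^{b-2}\big).\tag{3.2}$$

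**Step 3: decomposition.** Let $1\le\lambda\le\mu$ be dyadic numbers and write $Z=(R,y)$. Consider functions $H$ supported in $|m|\le4$ with
$$|\partial_m^i\partial_Z^\alpha H|\le C_{i,\alpha}M\lambda^i\mu^{|\alpha|}\quad\text{for all }i,\alpha .$$
A *$(\lambda,\mu)$-block of size $M$* is a function $(\lambda^{-1}\partial_m)^3H$ if $\lambda>1$, and $H$ itself if $\lambda=1$.

Take $\phi\in C_c^\infty(-\frac12,\frac12)$ with integral $1$ and with sufficiently many higher moments equal to zero. Put $\phi_\lambda=\lambda\phi(\lambda\,\cdot)$. Then $\phi-\phi_{1/2}=\Theta'''$, where $\Theta\in C_c^\infty(-1,1)$ has vanishing moments of all orders from $0$ to $\lceil\beta_+\rceil$. Convolving in $m$, let
$$G_1=\phi*G,\qquad G_\lambda=(\phi_\lambda-\phi_{\lambda/2})*G=(\lambda^{-1}\partial_m)^3(\Theta_\lambda*G).$$
Let $S_\mu$ be convolution with $\phi_\mu$ in each component of $Z$. Put $G_{\lambda\lambda}=S_\lambda G_\lambda$, and $G_{\lambda\mu}=(S_\mu-S_{\mu/2})G_\lambda$ for $\mu>\lambda$.

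We claim that $G_{\lambda\mu}$ is a block of size
$$M_{\lambda\mu}=\lambda^{-\beta}(\lambda/\mu)^\kappa e_{\lambda\mu},\qquad e_{\lambda\mu}=(\lambda/\mu)^{1-\gamma}+\lambda^{1-\kappa}.\tag{3.3}$$
To prove this, write $G=E(m,Z)\,a(m+q)$ with $E$ smooth. Then $\Theta_\lambda*G=\mathcal H(m,q(Z),Z)$, where
$$\mathcal H(m,p,Z)=\int\Theta_\lambda(m+p-\xi)\,E(\xi-p,Z)\,a(\xi)\,d\xi .$$
The moment conditions give $|D^i\mathcal H|\le C_i\lambda^{i-\beta}$ for $|p|\le1$. For $\lambda=1$, replace $\Theta$ by $\phi$. This proves the claim for $\mu=\lambda$.

In the $k$-th $Z$-derivatives of $\mathcal H(m,q(Z),Z)$, the only non-Lipschitz factor is $D^kq$, and it multiplies $\partial_p\mathcal H$. These derivatives therefore have modulus of continuity $h\mapsto C\lambda^{-\beta}(\lambda^{k+1}h+\lambda h^\gamma)$. Applying $S_\mu-S_{\mu/2}$ gives the size
$$\mu^{-k}\lambda^{-\beta}\big(\lambda^{k+1}\mu^{-1}+\lambda\mu^{-\gamma}\big)=M_{\lambda\mu}.$$
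Each further derivative costs $\lambda$ in $m$ and $\mu$ in $Z$. This proves the claim.

The mean
$$\int G\,dm=\zeta(R)\int\tilde\eta(x'+R\omega,\ t+R\xi-Rq)\,a(\xi)\,d\xi$$
is bounded in $C^{\kappa+1}$, because $Rq=\psi(x'+R\omega)-\psi(x')$. Hence
$$\Big|\partial_Z^\alpha\int G_{1\mu}\,dm\Big|\le C_\alpha M_{1\mu}\,\mu^{|\alpha|-1}.\tag{3.4}$$

Finally, $I_{s-1}[G]=\sum_\lambda\sum_\mu I_{s-1}[G_{\lambda\mu}]$ pointwise, by dominated convergence. Only the region near $R=0$ needs comment. For $\phi_\lambda*G$, the substitution $m=\xi-q$ shows that $\Phi_{s-1}$ has second derivatives bounded there, uniformly in $\lambda$. For $S_\mu G_\lambda$ with $\lambda$ fixed, (3.2) shows that the second difference of $\Phi_{s-1}$ is $O(R^2)$, uniformly in $\mu$.

**Step 4: one block.** Let $G$ now be a block of size $M$, with the parameter $y$ frozen. Note that $\partial_tI_b=I_{b-1}$. We have
$$|\Phi_b(R)|\le CM\lambda^{-b-1}|R|^b\tag{3.5}$$
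in each of the following situations.

* *$\lambda>1$ and $b\le s+1$.* Rescale $m$ by $\lambda$ about $-t/R$ and integrate by parts three times. The distribution $U_{b-3}$ is integrable at infinity.
* *$\lambda=1$ and $b<0$.* Here $U_b$ is bounded at infinity, and $G$ has bounded support in $m$.
* *$\lambda=1$, $b=s$, and $G$ is the $m$-derivative of a block.* Integrate by parts once and use the previous case.

Put $N=\lambda\mu r$. We estimate $\partial_t^jI_{s-1}[G]=I_{s-1-j}[G]$ for $j\ge0$ in three cases.

*Case I: $N\le1$.* If an amplitude does not depend on $R$, then $I_s$ vanishes on it by (H). Hence so does $I_b$ for every $b\le s$. Write $G=G(m,0)+R\,TG$, where $TG=\int_0^1\partial_RG(m,\xi R)\,d\xi$. Since $R\,U_{b-1}(t+mR)=\partial_m\big[U_b(t+mR)\big]$, we obtain
$$I_{b-1}[G]=-I_b[\partial_mTG]\qquad(b\le s).$$
Thus $I_{s-1-j}[G]=\pm I_s[\tilde G-\tilde G(\cdot,0)]$, where $\tilde G=(\partial_mT)^{j+1}G$ is a block of size $M(\lambda\mu)^{j+1}$. Subtracting $\tilde G(\cdot,0)$ gains a factor $\min\{1,\mu|R|\}$ in (3.5). Since $\int_0^\infty\min\{1,\mu R\}R^{-1-s}dR=C\mu^s$,
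$$|I_{s-1-j}[G]|\le CM\lambda^{-s}\mu^{1+s}(\lambda\mu)^j.\tag{3.6}$$

*Case II: $N>1$ and $\mu r\le\lambda$.* Then $\lambda>1$. Put $R_*=(\lambda r/\mu)^{1/2}$, so that $\mu R_*=\sqrt N>1$. Split $G$ into two blocks, supported in $|R|\ge R_*$ and in $|R|\le2R_*$. By (3.5), the first contributes at most $CM\lambda^{-s}R_*^{-1-s}(\lambda/R_*)^j$.

For the second we use the identity $t\,U_b(t+mR)=(b+1-R\partial_R)\big[U_{b+1}(t+mR)\big]$. Since $\lambda>1$, all the functions $\Phi_b$ are $O(|R|^3)$ at $0$. So we may integrate by parts in $R$, which gives
$$t\,I_b[G]=I_{b+1}\big[(b+1-2s+R\partial_R)G\big].$$
Each application costs a factor $C\mu R_*/r=C\lambda/R_*$. After $j+2$ applications we reach $I_{s+1}$. By (3.5), this is at most $C\lambda^{-s-2}R_*^{1-s}$ times the size of its argument. So the second part obeys the same bound as the first, and
$$|I_{s-1-j}[G]|\le CM\lambda^{-s}\mu^{1+s}N^{-(1+s)/2}\big(\sqrt N/r\big)^j.\tag{3.7}$$

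*Case III: $\mu r>\lambda$.* Here we take $G=\partial_y^\alpha G_{\lambda\mu}$, so that (3.4) is available. Put $b=s-1-j$. The value $\Phi_b(0)$ vanishes if $\lambda>1$ and is $O(Mr^b)$ if $\lambda=1$. So by (3.5) the range $R\ge r/16$ contributes at most $CM\lambda^{j-s}r^{b-2s}$.

Now let $R\le r/16$. If $\lambda>1$, three integrations by parts give $|\Phi_b(\pm R)|\le CM\lambda^{-3}R^3r^{b-3}$, which contributes no more than that. If $\lambda=1$, then (3.2) and (3.4) give
$$|\Phi_b(R)+\Phi_b(-R)-2\Phi_b(0)|\le CMr^{b-1}R\min\{1,\mu R\}\le CMr^{b-1}R(\mu R)^s .$$
This contributes at most $CM(\mu r)^sr^{b-2s}$. Since $\lambda/r\le\mu$, in both cases
$$|I_{s-1-j}[G]|\le CM\lambda^{-2s}(\mu r)^sr^{-1-s}\mu^j.\tag{3.8}$$

**Step 5: summation.** A derivative in the parameter $y$ costs a factor $\mu$. In each of (3.6)–(3.8), this is at most the cost of a $t$-derivative. So these bounds hold for all $j$-th derivatives of $F_{\lambda\mu}(y)=I_{s-1}[G_{\lambda\mu}(\cdot,\cdot,y)](t)$.

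The choice $\beta=2\kappa-2s-1$ gives exactly
$$M_{\lambda\mu}\lambda^{-s}\mu^{1+s}=e_{\lambda\mu}(\lambda\mu)^{-\sigma}.$$
Interpolating between integer orders, we obtain on $\{r/2\le t\le2r\}$
$$r^{\tau-\sigma}\|F_{\lambda\mu}\|_{C^\tau}\le C\begin{cases}e_{\lambda\mu}N^{\tau-\sigma}&\text{in Case I},\\ e_{\lambda\mu}N^{(1+s+\tau)/2-\kappa}&\text{in Case II},\\ \lambda^{1-\kappa}(\mu r)^{s+\tau-\kappa}&\text{in Case III}.\end{cases}$$
For each fixed value of $\lambda\mu$, the sum of the $e_{\lambda\mu}$ is bounded by a constant. Since $\tau>\sigma$, $s+\tau<\kappa$ and $\kappa>1$, all three sums are bounded independently of $r$. ∎

## 4. Barriers and stability

**Lemma 5.** *Let $B$ be a ball. In $\Omega\cap\frac12B$, with constants depending also on $B$,*
$$|\mathcal L(\phi1_B)|\le C\|\phi\|_{C^{\kappa+1}(B)}\,d^{\varepsilon-s},\qquad \mathcal L(d_+^{1+\delta}1_B)\le-c\,d^{\delta-s}+C.\tag{4.1}$$
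*Moreover, for each $A$ there is $t_0>0$ with the following property. Let $|W|\le A$, and let $W+d^{1+\delta}$ attain its supremum over $\Omega\cap B$ at $x\in\Omega\cap\frac12B$. If $\mathcal L(W1_B)\le Ad^{\varepsilon-s}$ near $x$, then $d(x)\ge t_0$.*

*Proof.* Replacing $1_B$ by a smooth cutoff changes $\mathcal L(\phi1_B)$ by a bounded function in $\frac12B$. So the first bound follows from Proposition 4, Lemma 3 and (P).

For the second, let $r=d(x)\to0$. The functions $d(x+ry)/r$ are $O(1+|y|)$. They approach $1+\nabla d(x)\cdot y$ locally uniformly, together with two derivatives. Since $s+\delta<2s$, the bound follows from (H) by scaling and dominated convergence.

Finally, let $b$ be the supremum. By (M) and (4.1), at $x$ we have
$$0\le\mathcal L\big((W+d^{1+\delta}-b)1_B\big)\le C_Ad^{\varepsilon-s}-cd^{\delta-s}.$$
As $\delta<\varepsilon$, this bounds $d(x)$ from below. ∎

**Lemma 6.** *Let $L_j$ be operators as in Theorem 1, and let $d_j\in\mathcal D$ converge to $d$ locally uniformly with first derivatives. Let $|w_j|\le A$ in $\Omega_j\cap B$ and $|\mathcal L_j(w_j1_B)|\le Ad_j^{\varepsilon-s}$ in $\Omega_j\cap\frac12B$. Suppose that in $\frac12B$:*

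* *$w_j\to w$ locally uniformly in $\Omega$;*
* *$w_j$ satisfies a boundary condition as in (1.2), whose data converge uniformly to continuous $\ell,\ell_0,g$ with $\ell\cdot\nabla d>0$.*

*Then $w$ satisfies the limiting boundary condition in $\frac12B$. If $w$ extends continuously to $\mathbb R^n$, then $\sup_{\Omega_j\cap\frac14B}|w_j-w|\to0$.*

*Proof.* Let $\bar w(x)=\limsup_{j\to\infty,\,y\to x}w_j(y)$ be the upper half-relaxed limit [CIL, §6].

(a) *$\bar w$ satisfies the boundary inequality.* Let $\bar w-\phi$ have a local maximum at $x_0\in\partial\Omega\cap\frac12B$. We may take $\phi$ to be a quadratic polynomial. For $\vartheta>0$ put $\phi_j=\phi+|x-x_0|^2+\vartheta d_j$.

On a small closed ball around $x_0$, the upper limit of $w_j^*-\phi_j+d_j^{1+\delta}$ has a strict maximum at $x_0$. So along a subsequence these functions have maxima at points $x_j\to x_0$, with $w_j^*(x_j)\to\bar w(x_0)$. By Lemma 5, $x_j\in\partial\Omega_j$ for large $j$. Then $w_j^*-\phi_j$ also has a maximum at $x_j$. Apply the boundary condition there, and let $j\to\infty$ and then $\vartheta\to0$.

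(b) *$\bar w=w^*$.* Suppose $\bar w(x_0)>w^*(x_0)$ at a boundary point. For large $i$, the function $\bar w-i|x-x_0|^2$ has a local maximum at a point $x_1$ near $x_0$, with $\bar w(x_1)\ge\bar w(x_0)$. The interior values of $\bar w$ near $x_0$ lie below $\bar w(x_0)$ by a fixed amount. So $x_1\in\partial\Omega$, and $\bar w-i|x-x_0|^2+Nd$ has a local maximum at $x_1$ for every $N>0$. For large $N$ this contradicts (a).

The same arguments apply to the lower limit, and both assertions follow. ∎

## 5. A Liouville theorem

In this section $d=x_n$, $\mathbb H=\{x_n>0\}$ and $B_r^+=B_r\cap\mathbb H$. Conditions on $\partial_n$ are imposed on $\partial\mathbb H$ in the viscosity sense. Put
$$\mathfrak m(z)=\int_{B_1^+}x_n^{s-1}z\,dx,\qquad \Psi=x_n+x_n^{1+\delta}-16|x|^2 .$$

**Lemma 7.** *There is $C_0$ with the following property. Let $z\ge0$ be bounded and continuous in $B_1^+$, and let $\vartheta>0$. Assume*
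$$\mathcal L(z1_{B_1})\ge-\vartheta x_n^{\varepsilon-s}\ \text{ in }B_{1/2}^+,\qquad\inf_{B_{1/8}^+}z\le\vartheta,\qquad\mathfrak m(z)>C_0\vartheta .$$
*Then the minimum of $z_*-\vartheta\Psi$ over $\overline{B_1^+}$ is attained on $\partial\mathbb H\cap B_{1/2}$.*

*Proof.* The minimum equals $\vartheta b$ with $-2\le b\le5/4$. Since $\Psi\le-2$ for $|x|\ge1/2$, it is attained in $B_{1/2}$. If it were attained in $\mathbb H$, then (4.1) and (M) would give, at that point,
$$-C\vartheta\le\mathcal L\big((z-\vartheta\Psi-\vartheta b)1_{B_1}\big)\le-c\big(\mathfrak m(z)-C\vartheta\big).$$
This is false if $C_0$ is large. ∎

**Lemma 8.** *There is $\alpha\in(0,s]$ with the following property. If $|w|\le1$ in $\mathbb H$, $|\mathcal Lw|\le1$ in $B_1^+$, and $\partial_nw=0$ on $\partial\mathbb H\cap B_1$, then $\|w\|_{C^\alpha(B_{1/4}^+)}\le C$.*

*Proof.* We use Silvestre's iteration [S]. Fix $\vartheta\in(0,1)$ with $C_0\vartheta<\mathfrak m(1)/2$. Let $x_0\in\partial\mathbb H\cap B_{1/2}$ and $r_i=8^{-i}/2$. We construct nested intervals $[m_i,M_i]$ of length $A8^{-i\alpha}$ containing the values of $w$ on $B^+_{r_i}(x_0)$. For $i\le0$, take them symmetric about $0$, with $A\ge2$.

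Suppose they have been constructed up to some $i\ge0$. Let $z$ be whichever of
$$\frac{w(x_0+r_i\,\cdot)-m_i}{M_i-m_i},\qquad\frac{M_i-w(x_0+r_i\,\cdot)}{M_i-m_i}$$
has $\mathfrak m(z)\ge\mathfrak m(1)/2$. Then $z\ge0$ in $B_1^+$, and $z\ge1-(8|y|)^\alpha$ outside. Since $\mathcal L1=0$, in $B_{1/2}^+$ we have
$$\mathcal L(z1_{B_1})\ge-A^{-1}-C\int_{\mathbb H\setminus B_1}y_n^{s-1}\big((8|y|)^\alpha-1\big)|y|^{-n-2s}dy\ge-\vartheta,$$
provided $A$ is large and $\alpha$ is small.

If $\inf_{B_{1/8}^+}z\le\vartheta$, then by Lemma 7 the function $z_*-\vartheta(x_n-16|x|^2)$ has a minimum on $\partial\mathbb H\cap B_{1/2}$. This contradicts $\partial_nz=0$. So $z>\vartheta$ in $B_{1/8}^+$, and the induction continues if $8^{-\alpha}\ge1-\vartheta$.

This gives the $C^\alpha$ bound at boundary points. Combining it with the rescaled estimate (I) for $(x_n)_+^{s-1}(w-w(x_0))$ proves the lemma. ∎

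The next lemma adapts the classical argument on the linear behaviour of positive harmonic functions at a boundary point [CS].

**Lemma 9.** *Let $z\in C(\overline{B_1^+})$ satisfy $z(0)=0$, $z(x',0)\ge-C|x'|^2$, $\partial_nz=0$, and $|\mathcal L(z1_{B_1})|\le Cx_n^{\varepsilon-s}$ in $B_{1/2}^+$. Then $\limsup_{r\to0}\mathfrak m\big(z(r\,\cdot)/r\big)\le0$.*

*Proof.* Call $b$ *admissible* if $z\ge bx_n-M|x|^2$ in $B_1^+$ for some $M$. It is enough that this holds near $0$. By the boundary condition, every admissible $b$ is at most $0$.

We first show that admissible numbers exist. Choose $M$ so that $z+M|x|^2\ge0$ on $\partial\mathbb H$ and for $|x|\ge1/4$. For $N\ge1$ put $W=-(z+M|x|^2)/N-x_n$. A positive maximum of $W+x_n^{1+\delta}$ would be attained in $B_{1/4}^+$. By Lemma 5 it would be attained where $x_n\ge t_0$, with $t_0$ independent of $N$. But there
$$W+x_n^{1+\delta}\le C/N-(1-4^{-\delta})t_0,$$
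which is negative for large $N$. So $W\le0$, and $-N$ is admissible.

Given $\vartheta>0$, choose an admissible $b$ such that $b+\vartheta$ is not admissible. Let $Z=z-bx_n+M|x|^2\ge0$ and $Z_r=Z(r\,\cdot)/r$. By (4.1) and scaling, in $B_{1/2}^+$,
$$\mathcal L(Z_r1_{B_1})\ge\mathcal L(Z_r1_{B_{1/r}})\ge-C_\vartheta r^\varepsilon x_n^{\varepsilon-s}.$$
Suppose $r$ is small and $\mathfrak m(Z_r)>C_0\vartheta$. By Lemma 7, $Z_r-\vartheta\Psi$ has its minimum on $\partial\mathbb H$, where it is nonnegative. Then $b+\vartheta$ is admissible, a contradiction. Hence $\mathfrak m(z(r\,\cdot)/r)\le\mathfrak m(Z_r)\le C_0\vartheta$ for small $r$. ∎

Call $w\in C(\mathbb H)$ an *entire solution* if $|w|\le C(1+|x|)^\kappa$ and
$$\int_{\mathbb H}x_n^{s-1}w\,L\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(\mathbb H)\text{ with }\varphi\perp\mathcal P_k .$$
The integral converges by (2.1) and (2.2). Entire solutions form a vector space that is invariant under dilations and tangential translations.

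Subtracting a Taylor polynomial from $K$ in the integral over $|y|>2$ shows that $\mathcal L(w1_{B_2})$ is, in $B_1^+$, a bounded continuous function plus an element of $\mathcal P_k$. By (P),
$$\sup_{B_1^+}|\mathcal L(w1_{B_2})|\le C\sup_{\mathbb H}(1+|x|)^{-\kappa}|w| .\tag{5.1}$$
By Lemma 8, entire solutions with $\partial_nw=0$ are therefore continuous on $\overline{\mathbb H}$.

Every $P\in\mathcal P_k$ is an entire solution. Indeed, let $P$ be homogeneous of degree $i\le k$, let $\chi$ be a cutoff equal to $1$ near $0$, and put $F=\mathcal L(\chi P)$. By Proposition 4 and Lemma 3,
$$\int_{\mathbb H} x_n^{s-1}P\,\chi(r\,\cdot)\,L\varphi=r^{1+s-i}\int F(r\,\cdot)\,\varphi=O(r^{\kappa-i}),$$
which tends to $0$ as $r\to0$.

**Lemma 10.** *If $w_1,w_2$ are entire solutions with $\partial_nw_i=0$, then $\partial_n(w_1-w_2)=0$.*

*Proof.* Suppose not. After a translation and possibly exchanging $w_1$ and $w_2$, the function $w_1-w_2-\phi$ has a local maximum at $0$, where $\phi$ is a polynomial with $\partial_n\phi(0)<0$. Add $|x|^2$ and a small multiple of $x_n$ to $\phi$. We may then assume that $w_1-w_2-\phi+x_n^{1+\delta}$ has a strict maximum over some $\overline{B_\varrho^+}$ at $0$.

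We double the tangential variables. Let $(\bar x,\bar h)$ maximize
$$w_1(x)-w_2(x+h)-\phi(x)+x_n^{1+\delta}-j|h|^2$$
over $x\in\overline{B_\varrho^+}$ and $h\in\partial\mathbb H$ with $|h|\le1$. As $j\to\infty$, $(\bar x,\bar h)\to(0,0)$. By (5.1) and Lemma 5, we can fix $j$ so that $\bar x\in\partial\mathbb H$ and $a_0:=-\partial_n\phi(\bar x)>0$. Put
$$z_1(y)=w_1(\bar x)-w_1(\bar x+y)+(\nabla'\phi(\bar x)-2j\bar h)\cdot y',$$
$$z_2(y)=w_2(\bar x+\bar h+y)-w_2(\bar x+\bar h)+2j\bar h\cdot y' .$$
Comparison with $(\bar x+y',\bar h-y')$ and with $(\bar x,\bar h+y')$ gives $z_i(y',0)\ge-C|y'|^2$ for $i=1,2$. So Lemma 9 applies to both functions. Comparison with $(\bar x+y,\bar h)$ gives $z_1+z_2\ge a_0y_n-C|y|^2$, which contradicts Lemma 9. ∎

**Proposition 11.** *An entire solution with $\partial_nw=q(x')$, where $q\in\mathcal P_{k-1}$, belongs to $\mathcal P_k$.*

*Proof.* Subtracting $x_nq(x')$, we may assume $q=0$. Suppose $|w|\le C(1+|x|)^{\kappa'}$ with $0\le\kappa'\le\kappa$. By (5.1) and Lemma 8, applied to $R^{-\kappa'}w(R\,\cdot)$,
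$$[w]_{\alpha;B_R^+}\le CR^{\kappa'-\alpha}\qquad(R\ge1).$$
If $\kappa'<\alpha$, then $w$ is constant. Otherwise every tangential difference of $w$ has growth $\kappa'-\alpha$, and it satisfies the boundary condition by Lemma 10. So all tangential differences of some fixed order vanish. Hence
$$w=\sum_{|\iota|\le k}(x')^\iota a_\iota(x_n),\qquad|a_\iota(t)|\le C(1+t)^{\kappa-|\iota|}.$$

Take a nonzero coefficient $a=a_\iota$ with $|\iota|$ maximal. It is a multiple of a tangential difference of $w$, so it is an entire solution. It suffices to show that $a$ is a polynomial. We can then subtract $(x')^\iota a\in\mathcal P_k$ and repeat.

We use a Wiener–Hopf argument, as in [GR]. Let $V=t_+^{s-1}a(t)$. Testing with $\varphi_1(x')\varphi_2^{(k+1)}(x_n)$ shows that the tempered distribution
$$Y:\varphi_2\mapsto\int V\,(-\Delta)^s\varphi_2^{(k+1)}$$
is supported in $(-\infty,0]$. Moreover $\hat Y=c\,\xi^{k+1}|\xi|^{2s}\hat V$ on $\mathbb R\setminus\{0\}$, with $c\ne0$.

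The function $(iz)^s\hat V(z)$ is holomorphic in the lower half-plane. The function $c^{-1}z^{-k-1}(-iz)^{-s}\hat Y(z)$ is holomorphic in the upper half-plane. Their distributional boundary values agree off $0$. So they define a holomorphic function $J$ on $\mathbb C\setminus\{0\}$, and for some $M$
$$|J(z)|\le C(|z|+|z|^{-1})^M|\operatorname{Im}z|^{-M}.$$
Averaging the subharmonic function $\log|J|$ over the disc of radius $|z|/2$ about $z$ shows that $J$ has at most poles at $0$ and $\infty$. Thus $J$ is a Laurent polynomial.

Consequently, for $t>0$, $V$ is a finite combination of powers $t^{s-1+j}$ with $j\in\mathbb Z$. Since $a$ is bounded near $0$, it is a polynomial. ∎

## 6. Proof of Theorem 1

Away from $\Gamma$ the estimate follows from (I). Near a point of $\Gamma$ we normalize so that $d\in\mathcal D$, and replace $v$ by $v1_{B_5}$. This changes $f$ by a function whose $C^\tau(B_4)$ norm is at most $C\|v\|_{L^1_{2s}}$.

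Now divide by a constant and recentre at any boundary point in $B_1$. We are then in the following situation:

* $|u|\le1$, and $u$ is supported in $B_6$;
* $\mathcal Lu=f$ in $\Omega\cap B_2$, with $\langle f\rangle_{B_1}\le1$;
* the boundary condition holds in $B_2$, with $\|g\|_{C^{\kappa-1}}\le1$.

**Step 1: expansion at the boundary.** Let $Q_r\in\mathcal P_k$ be a best uniform approximation of $u$ on $\Omega\cap B_r$. Put
$$E(r)=r^{-\kappa}\|u-Q_r\|_{L^\infty(\Omega\cap B_r)}\le r^{-\kappa}.$$
By equivalence of norms on $\mathcal P_k$,
$$|D^i(Q_r-Q_{2r})(0)|\le C\big(E(r)+E(2r)\big)r^{\kappa-i}.\tag{6.1}$$
We claim that $E\le C$. Given this, (6.1) shows that $Q_{2^{-i}}$ converges to some $Q\in\mathcal P_k$ with
$$|Q|\le C,\qquad|u-Q|\le C|x|^\kappa\ \text{ in }\Omega.\tag{6.2}$$

Suppose the claim is false. Then there are problems indexed by $j$, and radii $r_j\to0$, such that
$$A_j:=E_j(r_j)\to\infty,\qquad E_j(r)\le2A_j\quad\text{for }r\ge r_j.$$
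Let $Q_j$ be the best approximation at radius $r_j$. Summing (6.1) gives
$$|Q_j|\le C\sum_{i\ge0}2^{-i\gamma}\min\{2^{i\kappa},A_j\}=o(A_j).$$
Fix a cutoff $\chi$ equal to $1$ on $B_6$, and put
$$\tilde d_j=\frac{d_j(r_j\,\cdot)}{r_j},\qquad w_j=\frac{(u_j-\chi Q_j)(r_j\,\cdot)}{A_jr_j^\kappa}.$$
By (6.1), $|w_j|\le C(1+|x|)^\kappa$. By construction,
$$\inf_{Q\in\mathcal P_k}\|w_j-Q\|_{L^\infty(\{\tilde d_j>0\}\cap B_1)}=1.\tag{6.3}$$
Along a subsequence, $\tilde d_j\to e\cdot x$ for some $e\neq0$, the vectors $\ell_j(0)$ converge to some $\ell$ with $\ell\cdot e>0$, and $K_j\to K$ weakly-$*$ on the sphere.

*The equation.* Let $F_j=L_j\big((\tilde d_j)_+^{s-1}w_j\big)$. By Proposition 4 and scaling,
$$\langle F_j\rangle_{B_{1/r_j}}\le C(1+|Q_j|)/A_j\to0 .$$
By Lemma 3, in each $B_R$ the function $F_j$ is an element of $\mathcal P_k$ plus $o(1)\,\tilde d_j^{\,\varepsilon-s}$. By (T), truncating $w_j$ to $B_{2R}$ adds an element of $\mathcal P_k$ and a uniformly bounded function. By (P), the total polynomial is bounded. Hence
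$$\big|L_j\big((\tilde d_j)_+^{s-1}w_j1_{B_{2R}}\big)\big|\le C_R\,\tilde d_j^{\,\varepsilon-s}\quad\text{in }\{\tilde d_j>0\}\cap B_R .$$
By (I), a subsequence of $w_j$ converges locally uniformly in $\{e\cdot x>0\}$ to some $w$.

Let $\varphi\perp\mathcal P_k$ be a test function supported in this half-space. Then $\int F_j\varphi\to0$. By (2.1) and (2.2) we may pass to the limit, and we obtain $\int(e\cdot x)_+^{s-1}w\,L\varphi=0$.

*The boundary condition.* On the boundary,
$$\ell_j(r_jx)\cdot\nabla w_j+r_j\ell_{0,j}(r_jx)\,w_j=A_j^{-1}r_j^{1-\kappa}\big(g_j-\ell_j\cdot\nabla Q_j-\ell_{0,j}Q_j\big)(r_jx).$$
The expression in parentheses has $C^{\kappa-1}$ norm $o(A_j)$ as a function of $x'$. So the right side equals $q_j(x')+o(1)$ locally uniformly, with $q_j\in\mathcal P_{k-1}$.

The $q_j$ are bounded. Otherwise Lemma 6, applied to a subsequence of $w_j/|q_j|$, would show that the zero function satisfies a boundary condition with nonzero right side. So we may assume $q_j\to q$, and Lemma 6 gives $\ell\cdot\nabla w=q$ on the boundary.

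A linear change of variables turns the half-space into $\mathbb H$ and $\ell$ into $e_n$. It preserves our class of kernels, with a different $\Lambda$. Proposition 11 now gives $w\in\mathcal P_k$. By Lemma 6, $w_j-w\to0$ uniformly on $\{\tilde d_j>0\}\cap B_1$. This contradicts (6.3) and proves (6.2).

**Step 2: conclusion.** Let $x_0\in\Omega\cap B_{1/4}$ and $r=d(x_0)$. Let $z$ be a nearest boundary point, and let $Q$ be the polynomial given by (6.2) at $z$. The function $W=d_+^{s-1}(u-\chi Q)$ satisfies $|W|\le Cd_+^{s-1}|x-z|^\kappa$. By Proposition 4, $[LW]_{\tau;B(x_0)}\le Cr^{\sigma-\tau}$.

Put $\tilde W=r^{1-s-\kappa}W(x_0+r\,\cdot)\,1_{B_{1/4}}$. This function is bounded, and $\|L\tilde W\|_{C^\tau(B_{1/8})}\le C$ by (T) and (P). By (I), $\|\tilde W\|_{C^\kappa(B_{1/16})}\le C$. Multiplying by $(d(x_0+r\,\cdot)/r)^{1-s}$ gives
$$\|(u-Q)(x_0+r\,\cdot)\|_{C^\kappa(B_{1/16})}\le Cr^\kappa .$$
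Thus $\|u\|_{C^\kappa(B_{r/16}(x_0))}\le C$ for every such $x_0$. The usual chaining argument [FR, Lemma A.1.4] gives $\|u\|_{C^\kappa(\overline\Omega\cap B_{c})}\le C$ for a fixed $c>0$. A covering of $\Gamma\cap\overline{B_1}$ finishes the proof. ∎

## 7. Proof of Theorem 2

Fix an even function $a\in C_c^\infty(\{1<|\xi|<2\})$ with $a\ge0$ and $a\not\equiv0$. Put $\lambda_j=2^{j^2}$ and
$$K=\sum_{j\ge0}K_j,\qquad K_0=|h|^{-n-2s},\qquad K_j=\lambda_j^{-\beta}\,|h'|^{-n-2s}\,a\Big(\frac{\lambda_jh_n}{|h'|}\Big)\quad(j\ge1).$$
For $j\ge1$, the $K_j$ are uniformly bounded in $C^\beta(\mathbb S^{n-1})$. Each is supported in two bands whose distance from the other bands is at least comparable to their width. So $K\in C^\beta(\mathbb S^{n-1})$, and (1.1) holds. Let $L_j$ be the operator with kernel $K_j$.

**Step 1: a solution with $u(0)>0$.** In this step we dilate so that $d\in\mathcal D$. On $\overline\Omega$ put
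$$u_-=(1+d+d^{1+\delta})1_{B_1}\ \le\ u_+=(9-d-d^{1+\delta})1_{B_1}.$$
By (4.1), $\mathcal Lu_-\le0\le\mathcal Lu_+$ in $\Omega\cap B_{3\varrho}$ for some small $\varrho$. Fix $\zeta\in C_c(B_{2\varrho})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_\varrho$. For small $h>0$ put
$$D_h=B_{3\varrho}\cap\{d>h\},\qquad\pi(x)=x+2h\nabla d(x),\qquad Z=\pi\big(\overline{B_{2\varrho}}\cap\{0\le d\le h\}\big).$$
Since $d\circ\pi>d+h$, the set $Z$ is a compact subset of $D_h$.

Given $w\in C(Z)$ with $u_-\le w\le u_+$, solve
$$\mathcal Lu=0\ \text{ in }D_h,\qquad u=\zeta\,(w\circ\pi)+(1-\zeta)u_-\ \text{ in }\overline\Omega\setminus D_h .$$
This is an ordinary exterior Dirichlet problem for $d_+^{s-1}u$ in a Lipschitz domain. Its data are integrable, and continuous near $\partial D_h$. So it has a unique solution that is continuous on $\overline{D_h}$ [FR, §3.2].

The data lie between $u_-$ and $u_+$, because $u_-\circ\pi\ge u_-$ and $u_+\circ\pi\le u_+$ on the support of $\zeta$. By comparison, $u_-\le u\le u_+$, and the map $w\mapsto u|_Z$ is continuous. It is compact by (I). Schauder's theorem gives a fixed point. The corresponding solution $u_h$ satisfies $u_h=u_h\circ\pi$ on $B_\varrho\cap\{0\le d\le h\}$.

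Along a sequence $h\to0$, the $u_h$ converge locally uniformly in $\Omega\cap B_{3\varrho}$, and they equal $u_-$ outside $B_{3\varrho}$. The limit $u$ satisfies $u_-\le u\le u_+$ and $\mathcal Lu=0$ in $\Omega\cap B_{3\varrho}$.

For the boundary condition we follow the proof of Lemma 6. Let a polynomial $\phi$ touch the upper half-relaxed limit from above at $x_0\in\partial\Omega\cap B_\varrho$. Put $\tilde\phi=\phi+|x-x_0|^2+\vartheta d-d^{1+\delta}$. Along a subsequence, $u_h-\tilde\phi$ has maxima over a fixed small ball at points $x_h\to x_0$. By Lemma 5, $x_h\notin D_h$ for small $h$. Thus $u_h(\pi(x_h))=u_h(x_h)$, and maximality gives $\tilde\phi(\pi(x_h))\ge\tilde\phi(x_h)$. Dividing by $h$, and letting $h\to0$ and then $\vartheta\to0$, gives $\partial_\nu\phi(x_0)\ge0$.

Part (b) of the proof of Lemma 6 identifies the half-relaxed limit with $u^*$. The lower limit is treated in the same way. So $\partial_\nu u=0$ on $\partial\Omega\cap B_\varrho$. By Theorem 1, $u$ is $C^\kappa$ near $0$, and $u(0)\ge1$.

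**Step 2: there is no better expansion.** Return to the original scale and put $\rho=x_n+|x'|^2$. Suppose $u$ equals a polynomial plus $o(|x|^\kappa)$. Since $d/\rho$ is smooth and positive,
$$v=V+W,\qquad V=\rho_+^{s-1}\eta,\qquad |W|\le\rho_+^{s-1}\,o(|x|^\kappa),$$
where $\eta\in C_c^\infty$ is supported near $0$ and $\eta(0)>0$.

Let $\varphi\in C_c^\infty(\{x_n>4\})$ with $\varphi\perp\mathcal P_k$, and put $\varphi_r=r^{-n}\varphi(\cdot/r)$. By (2.1) and (2.2), $\int W\,L\varphi_r=o(r^\sigma)$. Since $Lv=0$ near $0$ in $\Omega$,
$$\int\varphi_r\,LV=o(r^\sigma).\tag{7.1}$$
We now evaluate the left side at $r=\lambda_i^{-2}$ as $i\to\infty$.

*The terms $j<i$.* Fix $\kappa'\in(\kappa,k+1)$. The kernel $\sum_{j<i}K_j$ has $C^{2\kappa'-2s-1}$ norm at most $C\lambda_{i-1}^{2(\kappa'-\kappa)}$. Proposition 4 and Lemma 3, applied with $\kappa'$ after a fixed dilation, give
$$\Big|\int\varphi_r\sum_{j<i}L_jV\Big|\le Cr^\sigma(\lambda_{i-1}/\lambda_i)^{2(\kappa'-\kappa)}=o(r^\sigma).$$

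*The terms $j\ge i$.* Let $x=rX$ with $X\in\operatorname{supp}\varphi$, and write $h=\sqrt r\,S\,(\theta,\xi/\lambda_j)$. Then $V(x+h)=r^{s-1}Y(S)$, where
$$Y(S)=\eta(x+h)\Big(X_n+\frac{\lambda_i}{\lambda_j}S\xi+|\sqrt rX'+S\theta|^2\Big)^{s-1}.$$
Since $X_n>4$ and $|\xi|<2$, the expression in large parentheses is at least $c(1+S^2)$. So $Y$ and its first two derivatives are uniformly bounded. Also
$$L_jV(rX)=\frac{\lambda_j^{-\beta-1}}{2r}\int_{\mathbb S^{n-2}}\int a(\xi)\int_0^\infty\frac{2Y(0)-Y(S)-Y(-S)}{S^{1+2s}}\,dS\,d\xi\,d\theta .$$
Note that $\lambda_i^{-\beta-1}r^{-1}=r^{(\beta-1)/2}=r^\sigma$. So the terms with $j>i$ sum to $o(r^\sigma)$.

For $j=i$, dominated convergence gives $r^{-\sigma}L_iV(rX)\to c\,\eta(0)J(X_n)$ with $c>0$, where
$$J(T)=\int a(\xi)\int_0^\infty\frac{2T^{s-1}-(T+S\xi+S^2)^{s-1}-(T-S\xi+S^2)^{s-1}}{S^{1+2s}}\,dS\,d\xi .$$

Thus (7.1) gives $\int\varphi(X)J(X_n)\,dX=0$ for every admissible $\varphi$. Hence $J$ is a polynomial on $(4,\infty)$. However, rescaling $S$ by $\sqrt T$ shows that
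$$\lim_{T\to\infty}T\,J(T)=2\int a(\xi)\,d\xi\int_0^\infty\frac{1-(1+S^2)^{s-1}}{S^{1+2s}}\,dS\in(0,\infty).$$
No polynomial has this property. This contradiction proves the theorem. ∎
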